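\documentclass[runningheads,a4paper,envcountsame]{llncs}
\usepackage{a4wide}
\usepackage{algorithmic}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ex}{\mathbf{E}}
\newenvironment{pf}[1][Proof]
  {\par\smallskip\noindent\textbf{#1.}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\mainmatter

\title{Strong Conflict-Free Coloring Made Sharper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Strong Conflict-Free Coloring Made Sharper}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
In SWAT 2010, Horev, Krakovski and Smorodinsky gave $k$-Strong Conflict-Free
colorings of $n$ planar regions with $O(k\log n)$ colors for linear
union-complexity, $O(kn^{\alpha})$ colors for union-complexity
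$O(n^{1+\alpha})$, and $O(k\log^2 n)$ colors for axis-parallel rectangles. We
improve all three bounds. For $1\le k\le n$ we show:
\begin{enumerate}
\item[(i)] For discs, pseudo-discs and other regions of linear
union-complexity, $O(k\log(2n/k))$ colors suffice. This is optimal for every $k$.

\item[(ii)] If every $m$ of the regions have union-complexity
$O(m^{1+\alpha})$, with $\alpha<1$ fixed, then $O(k\log^{O(1)}(2n/k))$ colors
suffice. The reason is a gap theorem: the union-complexity of such a family is
in fact $O(n\log^{O(1)}n)$.

\item[(iii)] For axis-parallel rectangles, $O(k\log(2n/k))$ colors suffice,
which is again optimal for every $k$. The case $k=1$ closes the gap between
$\Omega(\log n)$ and $O(\log^2n)$ for ordinary Conflict-Free coloring of
rectangles, and so solves a problem of Smorodinsky.

\item[(iv)] All three colorings come from one framework, which applies to any
hypergraph whose Delaunay graphs are sparse in a weighted sense.
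\end{enumerate}
Given the hypergraph, the colorings are found deterministically in polynomial
time.

\medskip\noindent
\textbf{Key Words.} Conflict-Free coloring, Axis-parallel rectangles,
Union-complexity, Planar separators.
\end{abstract}

\section{Introduction and Preliminaries}
\label{sec:intro}

A vertex coloring of a hypergraph $H=(V,\E)$ is \emph{Conflict-Free} (CF) if in
each non-empty hyperedge some color occurs exactly once. The notion is due to
Even et al.~\cite{ELRS}, and it comes from frequency assignment: a client can use
an antenna only if no other antenna reaching that client has the same frequency.
Accordingly, with a finite family $\R$ of planar regions one associates the
hypergraph $H(\R)$ on the vertex set $\R$ that has, for each point of the plane,
a hyperedge made of the regions containing that point. All our regions are
closed, and logarithms are binary.

For $n$ discs the worst-case number of colors is $\Theta(\log n)$~\cite{ELRS}.
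For $n$ axis-parallel rectangles, Har-Peled and Smorodinsky~\cite{HS} proved an
upper bound of $O(\log^2n)$, while the best known lower bound is
$\Omega(\log n)$. Closing this gap is Problem~1 of Smorodinsky's
survey~\cite{survey}. In the proof of the upper bound given in~\cite{smoro}, one
colors the rectangles properly with $O(\log n)$ colors, removes a largest color
class, and repeats. The repetition costs a second logarithm, and Pach and
Tardos~\cite{PT} showed that the first one cannot be avoided. (Coloring points
with respect to rectangles is a different problem; see~\cite{Keller,Tomon} for
recent progress on it.)

\paragraph{Our Contribution:}
We work with the following fault-tolerant version of CF-coloring, studied by
Abellanas et al.~\cite{Abellanas}, by Abam et al.~\cite{Abam}, and by Horev,
Krakovski and Smorodinsky~\cite{HKS}.

\begin{definition}
A coloring of $H=(V,\E)$ is \emph{$k$-Strong Conflict-Free} ($k$SCF) if in every
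$e\in\E$ at least $\min\{k,|e|\}$ colors occur exactly once. The minimum number
of colors in such a coloring is denoted $f_H(k)$.
\end{definition}

For $S\subseteq V$, let $G_k(S)$ be the graph on $S$ in which two vertices are
adjacent if they lie in a common hyperedge $e$ with $|e\cap S|\le k+1$. The graph
$G_1(S)$ is the \emph{Delaunay graph} of $S$. Extending~\cite{HKS}, Jartoux et
al.~\cite{JKSY} showed that $f_H(k)=O(k\log |V|)$ whenever every $G_1(S)$ has
$O(|S|)$ edges. Rectangles do not satisfy this condition, since the Delaunay
graph of a grid is complete bipartite. We relax the condition by weighting the
vertices.

\begin{definition}
Let $w:V\to[1,\infty)$, and put $w(S)=\sum_{v\in S}w(v)$. The \emph{cost} of a
pair $uv$ is $\min\{w(u),w(v)\}$. For a graph $G$ on a subset of $V$, $\cost(G)$
is the total cost of its edges.
\end{definition}

\begin{theorem}
\label{th:frame}
Let $H=(V,\E)$ have $n$ vertices, let $w:V\to[1,\infty)$, and let
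$\lambda:[0,\infty)\to[1,\infty)$ be non-decreasing and concave. Suppose that
$\cost(G_1(S))\le\lambda(|S|)\,w(S)$ for every $S\subseteq V$. Then, for
$1\le k\le n$,
\[
 f_H(k)=O\Bigl(k\,\lambda\Bigl(\frac{2n}{k}\Bigr)\log\frac{2w(V)}{k}\Bigr),
\]
where the implied constant is absolute.
\end{theorem}

The total weight appears only under the logarithm. Hence polynomially large
weights cost no more than a constant factor.

We first apply Theorem~\ref{th:frame} to families of Jordan regions. As is
customary, such families are assumed to be in general position: two boundaries
have finitely many common points and cross at each of them, and no point lies on
three boundaries.

\begin{definition}
A \emph{crossing} of a family of Jordan regions is a common point of the
boundaries of two of them. Its \emph{depth} is the number of other regions that
contain it. The \emph{union-complexity} of the family is the number of crossings
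of depth $0$, that is, of crossings on the boundary of the union. The family is
\emph{$(c,\alpha)$-sparse} if, for every $m$, every $m$ of its regions have
union-complexity at most $cm^{1+\alpha}$.
\end{definition}

For $(c,\alpha)$-sparse families, Horev et al.~\cite{HKS} proved that
$f_H(k)=O(k\log n)$ if $\alpha=0$, and that $f_H(k)=O(kn^\alpha)$ if $\alpha>0$.
We show that exponents strictly between $0$ and $1$ are never attained.

\begin{theorem}
\label{th:gap}
For every $c\ge1$ and $0\le\alpha<1$ there are constants $K,b\ge1$ such that
every $(c,\alpha)$-sparse family of $n$ Jordan regions has union-complexity at
most $Kn\log^b n$.
\end{theorem}

The closest results that we know of concern families of bounded depth. Fox and
Pach~\cite{FP} used planar separators to show that $K_{t,t}$-free intersection
graphs of curves with boundedly many pairwise crossings have linearly many edges.
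Pach and Walczak~\cite{PW} showed that a family of bounded depth and subquadratic
union-complexity splits into boundedly many packings. Theorem~\ref{th:gap} puts
no restriction on the depth. Together with Theorem~\ref{th:frame} it gives:

\begin{theorem}
\label{th:union}
Fix $c\ge1$ and $0\le\alpha<1$, and let $b$ be as in Theorem~\ref{th:gap}. Let
$\R$ be a $(c,\alpha)$-sparse family of $n$ Jordan regions, let $H=H(\R)$, and
let $1\le k\le n$. Then
\[
 f_H(k)=\begin{cases}
 O\bigl(k\log(2n/k)\bigr), & \alpha=0,\\
 O\bigl(k\log^{b+1}(2n/k)\bigr), & 0<\alpha<1.
 \end{cases}
\]
\end{theorem}

The first case covers discs and pseudo-discs~\cite{KLPS}, and it improves
on~\cite{HKS,JKSY} when $k=n^{1-o(1)}$. The second case replaces a power of $n$
by a power of $\log n$, already for $k=1$. The exponent $b$ depends on $c$ and
$\alpha$, and we do not claim that it is close to optimal. The restriction
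$\alpha<1$ is necessary: long thin rectangles placed along $n$ lines in general
position form a $(2,1)$-sparse family that needs $n$ colors.

Axis-parallel rectangles can have quadratic union-complexity, so
Theorem~\ref{th:union} does not apply to them. Here we use the weights, giving
each rectangle roughly the square of its height in rank coordinates.

\begin{theorem}
\label{th:rects}
Let $\R$ be any family of $n$ axis-parallel rectangles, let $H=H(\R)$, and let
$1\le k\le n$. Then $f_H(k)=O(k\log(2n/k))$. In particular, $\R$ has a
CF-coloring with $O(\log n)$ colors.
\end{theorem}

To our knowledge, the best previous bound was the $O(k\log^2n)$ of~\cite{HKS}.
Theorem~\ref{th:rects} and the first case of Theorem~\ref{th:union} are tight in
both $n$ and $k$. The example is the well-known hypergraph of discrete intervals
(see~\cite{Abam,HKS}); we include the argument to make the dependence on $k$
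explicit.

\begin{proposition}
\label{prop:lower}
For all $1\le k\le n$ there is a family $\R$ of $n$ congruent discs, and also one
of $n$ congruent axis-parallel squares, with
$f_{H(\R)}(k)\ge\frac k2\log(2n/k)$.
\end{proposition}

\noindent
\textbf{Organization.} Section~\ref{sec:frame} describes the framework and proves
Theorem~\ref{th:frame}. Theorems~\ref{th:gap} and~\ref{th:union} are proved in
Section~\ref{sec:union}, Theorem~\ref{th:rects} in Section~\ref{sec:rects}, and
Proposition~\ref{prop:lower} in Section~\ref{sec:lower}. These three subsections
can be read independently of one another.

\section{A Weighted Framework For Strong-Conflict-Free Coloring}
\label{sec:frame}

Throughout this section $H$, $w$, $\lambda$ and $k$ are as in
Theorem~\ref{th:frame}, and $\ell=\lceil 6k\,\lambda(2n/k)\rceil$. As
in~\cite{ELRS,smoro,HKS}, we produce the color classes one at a time, but we
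measure progress by weight instead of cardinality. Removing a class of large
weight was used earlier by Cheilaris, Smorodinsky and Sulovsk\'y~\cite{CSS} for
list coloring. Their weights come from the list sizes, and they assume a proper
coloring with few colors. We make no such assumption.

Call a set $I\subseteq S$ \emph{removable from $S$} if every hyperedge with at
least two vertices in $I$ has at least $k$ vertices in $S\setminus I$. A single
vertex is always removable.

\medskip\noindent
\textbf{Framework $\W$:}\\
\textbf{Input:} $H$, $w$ and $k$ as above.\\
\textbf{Output:} A $k$SCF-coloring of $H$.
\begin{algorithmic}[1]
\STATE $S\leftarrow V$, \ $i\leftarrow1$.
\WHILE{$w(S)>k$}
 \STATE \textbf{Select:} Find a set $I$, removable from $S$, with
        $w(I)\ge w(S)/(8\ell)$.
 \STATE \textbf{Color:} Give color $i$ to the vertices of $I$.
 \STATE \textbf{Update:} $S\leftarrow S\setminus I$, \ $i\leftarrow i+1$.
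\ENDWHILE
\STATE Give the remaining vertices the distinct colors $i,i+1,\ldots$
\end{algorithmic}
\medskip

The next two lemmas show that step~3 can always be carried out. The first is a
weighted form of the sampling argument of Clarkson and Shor~\cite{CS}.

\begin{lemma}
\label{lem:sample}
For every $S\subseteq V$ we have $\cost(G_k(S))\le\ell\,w(S)$.
\end{lemma}

\begin{pf}
Form $S'$ by keeping each vertex of $S$ independently with probability
$p=1/(k+1)$. Let $uv$ be an edge of $G_k(S)$, witnessed by a hyperedge $e$. With
probability at least $p^2(1-p)^{k-1}\ge p^2/3$ we have $e\cap S'=\{u,v\}$, and
then $uv$ is an edge of $G_1(S')$. Therefore
\[
 \frac{p^2}{3}\cost(G_k(S))\le\Ex\bigl[\lambda(|S'|)\,w(S')\bigr]
 =\sum_{v\in S}p\,w(v)\,\Ex\bigl[\lambda(|S'|)\bigm|v\in S'\bigr]
 \le p\,w(S)\,\lambda(1+pn),
\]
where the last step is Jensen's inequality. Finally, $3/p\le6k$ and
$1+pn\le2n/k$.
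\end{pf}

The second lemma adapts the elimination order used for colorful colorings
in~\cite{Aloupis,HKS}.

\begin{lemma}
\label{lem:removable}
Every non-empty $S\subseteq V$ contains a set $I$ that is removable from $S$ and
has $w(I)\ge w(S)/(8\ell)$.
\end{lemma}

\begin{pf}
By Lemma~\ref{lem:sample} and averaging, every non-empty $T\subseteq S$ has a
vertex $v$ whose incident edges in $G_k(T)$ have total cost at most $2\ell w(v)$.
Choosing such vertices from last to first, we obtain an order $v_1,\ldots,v_m$ of
$S$ with the following property. The set $F_j$ of edges incident to $v_j$ in
$G_k(\{v_1,\ldots,v_j\})$ has total cost at most $2\ell w(v_j)$. Let $F$ be the
graph on $S$ with edge set $\bigcup_jF_j$.

We claim that every independent set $I$ of $F$ is removable from $S$. Let
$e\in\E$, and let $e_0$ consist of the first $\min\{k+1,|e\cap S|\}$ vertices of
$e\cap S$. If $v_j\in e_0$, then $|e\cap\{v_1,\ldots,v_j\}|\le k+1$, so $F_j$
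joins $v_j$ to all earlier vertices of $e_0$. Thus $e_0$ is a clique of $F$, and
$|e_0\cap I|\le1$. If $|e\cap I|\ge2$, it follows that $e_0\ne e\cap S$. Then
$|e_0|=k+1$, and at least $k$ vertices of $e_0$ lie in $S\setminus I$. This
proves the claim.

It remains to find a heavy independent set. Distribute $v_1,\ldots,v_m$, in this
order, among $4\ell$ classes. Put $v_j$ into a class that minimizes the total
cost of the edges of $F_j$ leading into it. This minimum is at most $w(v_j)/2$.
Hence the edges of $F$ that lie inside classes have total cost at most $w(S)/2$.
For each such edge mark an endpoint of minimum weight, and then delete all marked
vertices. By the definition of cost, the deleted weight is at most $w(S)/2$. All
$4\ell$ classes are now independent, and one of them has weight at least
$w(S)/(8\ell)$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:frame}]
Each iteration of $\W$ multiplies $w(S)$ by at most $1-1/(8\ell)$. So there are
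at most $1+8\ell\ln(w(V)/k)$ iterations. All weights are at least $1$, so step~7
uses at most $k$ colors. As $w(V)\ge n\ge k$, the total number of colors is
$O(\ell\log(2w(V)/k))$.

Let $e\in\E$. If no color is repeated in $e$, there is nothing to prove.
Otherwise let $i$ be the largest repeated color. It was assigned in step~4 to a
removable set, so at least $k$ vertices of $e$ have colors larger than $i$. By
the choice of $i$, each of these colors occurs once in $e$.
\end{pf}

\noindent
\textbf{Remark.} Randomness appears only in the analysis. The procedure of
Lemma~\ref{lem:removable} is deterministic, and $\W$ runs in time polynomial in
$|V|$ and $|\E|$. The proof also shows that the $\min\{k,|e|\}$ \emph{largest}
colors of each hyperedge $e$ are unique, so the output is a $k$-unique-maximum
coloring in the sense of~\cite{JKSY}.

\section{$k$-Strong-Conflict-Free Coloring of Planar Regions}

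To apply Theorem~\ref{th:frame} to a family of regions, it is enough to bound the
cost of its Delaunay graphs. We use unit weights in Section~\ref{sec:union}, and
weights that depend on the height in Section~\ref{sec:rects}.

\subsection{Regions of Subquadratic Union Complexity}
\label{sec:union}

Here we prove Theorems~\ref{th:gap} and~\ref{th:union}. Fix $c\ge1$ and
$0\le\alpha<1$. In this subsection, implied constants and the meaning of ``$n$ is
large'' depend only on $c$ and $\alpha$, and ``sparse'' means
$(c,\alpha)$-sparse. Theorem~\ref{th:gap} will follow by induction from the next
lemma.

\begin{lemma}
\label{lem:split}
There are constants $C\ge1$ and $0<\gamma<1$ with the following property. Let
$\R$ be a sparse family of $n$ regions, where $n$ is large, and let $P$ be its
set of crossings of depth $0$. Suppose that every boundary contains a point of
$P$. Then there are at most $Cn^{\gamma}$ subfamilies of $\R$, each with at most
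$Cn^{1-\gamma}$ regions, such that every point of $P$ is a crossing of one of
these subfamilies.
\end{lemma}

The plan is to erase $O(n)$ boundary arcs, none containing a point of $P$, so
that only $O(n^{2-\gamma})$ crossings survive. What remains of the boundaries is
then cut up by planar separators. We use two standard tools: the basic lemma of
dependent random choice, and Frederickson's $r$-divisions.

\begin{lemma}[{\cite[Lemma 2.1]{FS}}]
\label{lem:drc}
Let $G$ be a graph with $N$ vertices and average degree $d$. Let $m,t,q$ be
positive integers with
\[
 N\Bigl(\frac dN\Bigr)^q-\binom Nt\Bigl(\frac mN\Bigr)^q\ge m .
\]
Then $G$ has a set of at least $m$ vertices, every $t$ of which have at least $m$
common neighbors.
\end{lemma}

\begin{lemma}[\cite{Fred}]
\label{lem:division}
Let $\Gamma$ be a planar graph with $N$ vertices, and let $r\ge1$. The vertices
of $\Gamma$ can be covered by $O(1+N/r)$ sets of size $O(r)$ such that every edge
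has both ends in one of the sets, and each set has $O(\sqrt r)$ vertices that
also belong to another set.
\end{lemma}

Let $\R$ and $P$ be as in Lemma~\ref{lem:split}. Put $s=\lceil4c\rceil$.
Sparseness for $m=2$ shows that two boundaries cross at most $s$ times. Since
$\alpha<1$, we can fix an integer $t\ge2$ with $t^2>c(2t)^{1+\alpha}$. Set
\[
 D=st^2,\qquad \varepsilon=\frac1{2D},\qquad q=10tD,\qquad
 \eta=\frac{\varepsilon}{4q},\qquad \gamma=(1-\alpha)\eta .
\]

A \emph{gap} of a region $R\in\R$ is a connected component of
$\partial R\setminus P$, and $R$ is its \emph{owner}. Orient each boundary, and
write $g^+$ for the gap $g$ together with its starting point. The arcs $g^+$ of
one owner $R$ partition $\partial R$. Two distinct gaps \emph{cross} if they have
a common point; their owners are then distinct. Every crossing outside $P$ lies
on exactly two gaps.

\begin{lemma}
\label{lem:meet}
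Let $R,R'\in\R$ be distinct. If a gap $g$ of $R$ meets $R'$, then $g^+$ contains
a point of $\partial R'$. Consequently, at most $s$ gaps of $R$ meet $R'$.
\end{lemma}

\begin{pf}
The starting point of $g$ belongs to $P$, so it is not interior to $R'$. The
connected set $g^+$ therefore meets $R'$ without being contained in its interior,
and so it meets $\partial R'$. The second assertion holds because the arcs $g^+$
of $R$ are disjoint.
\end{pf}

Call a set of gaps \emph{free} if their owners are distinct and none of these
gaps meets the owner of another.

\begin{lemma}
\label{lem:nogrid}
There are no two free sets $A$ and $B$, of $t$ gaps each, such that every gap of
$A$ crosses every gap of $B$.
\end{lemma}

\begin{pf}
Suppose that $A$ and $B$ exist. Their $2t$ owners are distinct. Let $z$ be a
common point of $g\in A$ and $g'\in B$. Since $z\in g$, it lies in the owner of
no other gap of $A$. Since $z\in g'$, it lies in the owner of no other gap of
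$B$. So $z$ has depth $0$ in the subfamily of the $2t$ owners. This subfamily
thus has union-complexity at least $t^2>c(2t)^{1+\alpha}$, a contradiction.
\end{pf}

On the other hand, free sets are plentiful once linearly many gaps are set aside.

\begin{lemma}
\label{lem:clusters}
There is a set $\Z$ of at most $(D+t)n$ gaps such that every set of at least
$n^{1-\varepsilon}$ gaps outside $\Z$, with distinct owners, contains a free set
of size $t$.
\end{lemma}

\begin{pf}
Call a set of at least $n^{1-\varepsilon}$ gaps with distinct owners a
\emph{cluster} if it has no free subset of size $t$. Let $Z_1,\ldots,Z_j$ be
pairwise disjoint clusters.

We claim that for any $D$ of these clusters, fewer than $t$ regions own a gap in
each of them. Suppose that $R_1,\ldots,R_t$ do. In each of the $D$ clusters their
$t$ gaps are not free, so there is an ordered pair $(x,y)$, $x\ne y$, such that
the gap of $R_x$ in that cluster meets $R_y$. The clusters are disjoint, so by
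Lemma~\ref{lem:meet} each pair $(x,y)$ arises for at most $s$ clusters. Hence
$D\le st(t-1)$, which is false.

We now count as in the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}. Let
$d(R)$ be the number of clusters $Z_i$ in which $R$ owns a gap. The claim gives
$\sum_R\binom{d(R)}D\le t\binom jD$. Every integer $d\ge0$ satisfies
$d\le D+\binom dD$. Therefore
\begin{equation}
\label{eq:kst}
 jn^{1-\varepsilon}\le\sum_{i=1}^j|Z_i|=\sum_{R\in\R}d(R)\le Dn+tj^D .
\end{equation}
For $j=\lfloor n^{1/D}\rfloor=\lfloor n^{2\varepsilon}\rfloor$, the left side is
at least $n^{1+\varepsilon}/2$ and the right side is at most $(D+t)n$. As $n$ is
large, that many disjoint clusters do not exist. Let $\Z$ be the union of a
maximal collection of disjoint clusters. The collection has fewer than $n^{1/D}$
members, so $|\Z|\le(D+t)n$ by~\eqref{eq:kst}. By maximality, no cluster is
disjoint from $\Z$.
\end{pf}

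Fix such a set $\Z$. A crossing \emph{survives} if it lies on no gap of $\Z$. In
particular, all points of $P$ survive.

\begin{lemma}
\label{lem:survive}
The number of surviving crossings is $O(n^{2-\gamma})$.
\end{lemma}

\begin{pf}
Call a gap \emph{long} if it contains at least $n^{1-\eta}$ crossings, and
\emph{short} otherwise.

We first count the crossings that lie in $P$ or on a short gap. Let $z$ be a
crossing on a short gap $g$. By Lemma~\ref{lem:meet}, each region counted in the
depth of $z$ contributes its own crossing to $g^+$. So all the crossings in
question have depth at most $n^{1-\eta}+1$. Keep each region independently with
probability $p=n^{\eta-1}\le1/2$, and let $Y$ be the size of the sample. Each of
these crossings becomes a crossing of depth $0$ of the sample with probability at
least $p^2(1-p)^{1/p+1}\ge p^2/8$. Since $pn\ge1$, we have $\Ex[Y^2]\le2(pn)^2$.
The expected union-complexity of the sample is therefore at most
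\[
 c\,\Ex[Y^{1+\alpha}]\le c\,\bigl(\Ex[Y^2]\bigr)^{(1+\alpha)/2}
 \le2c(pn)^{1+\alpha}.
\]
Hence there are at most $16c\,p^{-2}(pn)^{1+\alpha}=16c\,n^{2-\gamma}$ such
crossings.

Every other surviving crossing lies on two long gaps outside $\Z$. Let $G$ be the
graph whose vertices are the long gaps outside $\Z$, two of them being adjacent
if they cross. An edge of $G$ accounts for at most $s$ crossings, and
$\gamma\le\eta$. So it suffices to show that $G$ has fewer than $n^{2-\eta}$
edges.

A boundary contains at most $sn$ crossings, so a region owns at most $sn^\eta$
long gaps. This has two consequences. First, $G$ has $N\le sn^{1+\eta}$ vertices.
Second, any $m=\lceil sn^{1-\varepsilon+\eta}\rceil$ vertices of $G$ have at
least $n^{1-\varepsilon}$ different owners. By Lemma~\ref{lem:clusters},
\begin{equation}
\label{eq:free}
 \text{any $m$ vertices of $G$ include a free set of size $t$.}
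\end{equation}
Suppose that $G$ has at least $n^{2-\eta}$ edges. Then $N\ge n^{1-\eta}$, and the
average degree $d$ of $G$ satisfies $d/N\ge n^{-3\eta}/s^2$. Also
$m/N=O(n^{-\varepsilon+2\eta})=O(n^{-\varepsilon/2})$. Using $q\varepsilon=5t$
and $\varepsilon=4q\eta$, we get
\[
 N\Bigl(\frac dN\Bigr)^q=\Omega\bigl(n^{1-(3q+1)\eta}\bigr),\qquad
 \binom Nt\Bigl(\frac mN\Bigr)^q=O\bigl(n^{2t-5t/2}\bigr)=o(1),\qquad
 m=O\bigl(n^{1-(4q-1)\eta}\bigr).
\]
Since $3q+1<4q-1$ and $n$ is large, Lemma~\ref{lem:drc} applies.
By~\eqref{eq:free}, the set that it provides contains a free set $A$ of size $t$.
The gaps of $A$ have at least $m$ common neighbors. By~\eqref{eq:free} again,
these include a free set $B$ of size $t$. This contradicts
Lemma~\ref{lem:nogrid}.
\end{pf}

The last step is modeled on Sudakov's use of dependent random choice in
Ramsey--Tur\'an theory; see~\cite[Section~3.4]{FS}.

\begin{pf}[Proof of Lemma~\ref{lem:split}]
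For each $g\in\Z$, choose an open subarc of $g$ that contains all the crossings
on $g$ and has both endpoints in $g$. Erase this subarc from the boundary of the
owner of $g$. Each boundary then either stays whole or falls into closed arcs.
Call the resulting curves \emph{pieces}; there are at most $n+|\Z|=O(n)$ of them.
Two pieces meet only at surviving crossings, every surviving crossing lies on two
pieces, and no point lies on three.

Let $\rho=\lceil n^{1-\gamma}\rceil\ge3$. We build a plane graph $\Gamma$. Its
vertices are the surviving crossings, together with $\rho$ further points on each
piece, including the endpoints of the piece. Its edges are the portions of pieces
between consecutive vertices. We then subdivide every edge once, so that $\Gamma$
is simple. All degrees are at most $4$. By Lemma~\ref{lem:survive}, $\Gamma$ has
$O(n^{2-\gamma}+n\rho)=O(n^{2-\gamma})$ vertices.

Apply Lemma~\ref{lem:division} with $r=\rho^2$. We obtain $O(n^\gamma)$ sets
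$X_i$. Each has $O(\rho^2)$ vertices, of which $O(\rho)$ are shared with other
sets. We claim that only $O(\rho)$ pieces have a vertex in a given $X_i$. Every
piece has at least $\rho$ vertices, and every vertex is on at most two pieces. So
at most $2|X_i|/\rho=O(\rho)$ pieces have all their vertices in $X_i$. Any other
piece with a vertex in $X_i$ contains an edge $uv$ with $u\in X_i$ and
$v\notin X_i$. This edge has both ends in another set, so $u$ is shared. Hence
there are $O(\rho)$ pieces of this kind as well.

Let $\R_i$ consist of the regions that have a piece with a vertex in $X_i$. Then
$|\R_i|=O(n^{1-\gamma})$. Each point of $P$ belongs to some $X_i$ and lies on two
pieces, so it is a crossing of $\R_i$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:gap}]
Choose $b\ge1$ with $C^2(1-\gamma/2)^b\le1$. Choose $n_0\ge2$ so that, for
$n>n_0$, Lemma~\ref{lem:split} holds and $Cn^{1-\gamma}\le n^{1-\gamma/2}$. Put
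$K=cn_0$. We use induction on $n$, noting that subfamilies of a sparse family are
sparse. Let $P$ be the set of crossings of depth $0$. For $n=1$ it is empty, and
for $2\le n\le n_0$ we have $|P|\le cn^2\le Kn\log^bn$.

Let $n>n_0$. A point of $P$ has depth $0$ in every subfamily of which it is a
crossing. So if some boundary misses $P$, we delete that region and apply the
induction hypothesis. Otherwise we apply the induction hypothesis to the
subfamilies given by Lemma~\ref{lem:split}, and obtain
\[
 |P|\le Cn^\gamma\cdot K\,Cn^{1-\gamma}\bigl((1-\gamma/2)\log n\bigr)^b
 \le Kn\log^bn .
\]
\end{pf}

\noindent
\textbf{Remark.} Theorem~\ref{th:gap} yields a dichotomy for any class of Jordan
regions whose boundaries pairwise cross a bounded number of times. Either for
every $t$ some $2t$ members have union-complexity at least $t^2$, or every $n$
members have union-complexity $O(n\log^{O(1)}n)$. Indeed, suppose that the first
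alternative fails for some $t$. In a family of $m$ members, join two regions if
their boundaries cross at depth $0$. This graph contains no $K_{t,t}$, so it has
$O(m^{2-1/t})$ edges~\cite{KST}. Hence Theorem~\ref{th:gap} applies with
$\alpha=1-1/t$.

\medskip
To pass to colorings we use a lemma of Smorodinsky, which is also used
in~\cite{HKS}.

\begin{lemma}[\cite{smoro}]
\label{lem:smoro}
Let $S$ be a family of $m$ Jordan regions, every subfamily of which has
union-complexity at most $u$. Then the Delaunay graph of $S$ has $O(u+m)$ edges.
\end{lemma}

\begin{pf}[Proof of Theorem~\ref{th:union}]
Give every region weight $1$, so that the cost of a graph is its number of edges.
If $\alpha=0$, then by Lemma~\ref{lem:smoro} the hypothesis of
Theorem~\ref{th:frame} holds with a constant function $\lambda$. If $0<\alpha<1$,
then by Theorem~\ref{th:gap} and Lemma~\ref{lem:smoro} it holds with
$\lambda(x)=K'\ln^b(3^b+x)$, for a suitable constant $K'\ge1$. This function is
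increasing. It is concave because $\ln^by$ is concave wherever $\ln y\ge b-1$.
Since $2n/k\ge2$, we have $\lambda(2n/k)=O(\log^b(2n/k))$. In both cases
Theorem~\ref{th:frame} gives the stated bound.
\end{pf}

\subsection{Axis-Parallel Rectangles}
\label{sec:rects}

We turn to Theorem~\ref{th:rects}. We may assume that no two sides of the
rectangles lie on a common line. To see this, choose one witness point for each
hyperedge and move all sides outwards by small generic amounts. Each witness
stays in exactly the same rectangles, so no hyperedge is lost.

Rectangles that meet a common line are known to have a sparse Delaunay
graph~\cite{smoro,HKS}. We need a variant for two lines.

\begin{lemma}
\label{lem:strip}
Let $\Sigma$ be a closed horizontal strip, and let $\Q$ be a set of $m$
rectangles, each meeting at least one of the two lines that bound $\Sigma$. There
are at most $6m$ pairs $\{R,R'\}\subseteq\Q$ such that some point of $\Sigma$
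lies in $R$, in $R'$, and in no other member of $\Q$.
\end{lemma}

\begin{pf}
Call a member of $\Q$ \emph{low} if it meets the lower line, and \emph{high}
otherwise. Let $A$ be the set of members of $\Q$ met by a given vertical line.
List the low members of $A$ by decreasing $y$-coordinate of the top side, and the
high members by increasing $y$-coordinate of the bottom side. The rectangles
containing a point of $\Sigma$ on this vertical line form a prefix of the first
list together with a prefix of the second. If there are exactly two such
rectangles, the prefixes have lengths $(2,0)$, $(1,1)$ or $(0,2)$. So $A$ gives
rise to at most three pairs. As the line sweeps the plane, $A$ changes only at
the $2m$ vertical sides, and it takes at most $2m$ non-empty values.
\end{pf}

For a rectangle $R$, let $h(R)$ be the number of lines $y=a$ with
$a\in\mathbb Z$ that meet $R$. If $h(R)\ge1$, define the \emph{level} of $R$ to
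be $j(R)=\lfloor\log h(R)\rfloor$, and give $R$ the weight
\[
 w(R)=4^{j(R)}\le h(R)^2 .
\]

\begin{lemma}
\label{lem:height}
If every rectangle $R$ of a family $S$ has $h(R)\ge1$, then
$\cost(G_1(S))\le36\,w(S)$.
\end{lemma}

\begin{pf}
For $i\ge0$ let $S_i=\{R\in S:j(R)\ge i\}$, and let $m_i$ be the number of edges
of $G_1(S_i)$. An edge of $G_1(S)$ of cost $4^i$ has both ends in $S_i$, and so
it is also an edge of $G_1(S_i)$. Hence $\cost(G_1(S))\le\sum_i4^im_i$.

To bound $m_i$, cut the plane into closed strips along the lines $y=2^ia$,
$a\in\mathbb Z$. A rectangle $R\in S_i$ meets at least $2^i$ consecutive integer
lines, so it meets a cutting line. It therefore meets a bounding line of every
strip that it meets. Also, $R$ meets fewer than $2^{j(R)+1}$ integer lines. So it
meets at most $2^{j(R)+1-i}$ cutting lines, and at most
$2^{j(R)+1-i}+1\le3\cdot2^{j(R)-i}$ strips. Apply Lemma~\ref{lem:strip} to each
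strip and the members of $S_i$ that meet it. Summing over the strips gives
$m_i\le18\sum_{R\in S_i}2^{j(R)-i}$. Consequently,
\[
 \cost(G_1(S))\le18\sum_{i\ge0}4^i\sum_{R\in S_i}2^{j(R)-i}
 =18\sum_{R\in S}2^{j(R)}\sum_{i=0}^{j(R)}2^i
 \le36\sum_{R\in S}4^{j(R)} .
\]
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:rects}]
An increasing homeomorphism of the $y$-axis does not change $H(\R)$. So we may
assume that the $2n$ horizontal sides lie on the lines $y=(2a-1)/(2k)$ for
$a=1,\ldots,2n$. None of these is an integer line. Every rectangle now has
$h(R)\le2n/k$, and at most $k$ horizontal sides lie between two consecutive
integer lines.

Let $\R_0=\{R\in\R:h(R)=0\}$ and $\R_1=\R\setminus\R_0$. Each member of $\R_0$
lies in an open strip between two consecutive integer lines, and each such strip
contains at most $k$ of them. Color $\R_0$ with $k$ colors, using distinct colors
within each strip. Then the members of $\R_0$ that contain any given point have
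distinct colors.

Color $\R_1$ with new colors, as follows. If $|\R_1|<k$, use a different color
for each rectangle. Otherwise apply Theorem~\ref{th:frame} to $H(\R_1)$; by
Lemma~\ref{lem:height} we may take $\lambda\equiv36$. Since
$w(\R_1)\le n(2n/k)^2$, we have
\[
 \log\frac{2w(\R_1)}k\le3\log\frac{2n}k .
\]
In either case $\R_1$ receives a $k$SCF-coloring with $O(k\log(2n/k))$ colors.

Now consider a point of the plane. If it lies in at least $k$ members of $\R_1$,
then $k$ of these have colors that are unique among all the rectangles containing
it. Otherwise all the rectangles containing it have distinct colors. So the
combined coloring is $k$SCF.
\end{pf}

\subsection{A Matching Lower Bound}
\label{sec:lower}

\begin{pf}[Proof of Proposition~\ref{prop:lower}]
For $1\le i\le n$, take as the $i$th region the square $[i,i+n]^2$, or else the
disc of radius $n$ centered at $(i,0)$. Let $1\le a\le a'\le n$. The point
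$(a',a+n)$ lies in exactly the squares with $a\le i\le a'$. The point
$\bigl((a+a')/2,\sqrt{n^2-(a'-a)^2/4}\,\bigr)$ lies in exactly the discs with
$a\le i\le a'$. So in both cases every interval of $\{1,\ldots,n\}$ is a
hyperedge.

Let $\phi(m)$ be the least number of colors in a $k$SCF-coloring of
$\{1,\ldots,m\}$ with respect to intervals. For $m\ge k$, some $k$ elements have
colors that are used nowhere else, so $\phi(m)\ge k$. Let $m\ge2k$. Either the
first $\lfloor m/2\rfloor$ elements or the last $\lfloor m/2\rfloor$ elements
include at most $k/2$ of these $k$ elements, and so miss at least $k/2$ colors.
Hence $\phi(m)\ge\phi(\lfloor m/2\rfloor)+k/2$. Iterating gives
$\phi(n)\ge k+\frac k2\lfloor\log(n/k)\rfloor\ge\frac k2\log(2n/k)$.
\end{pf}

\end{document}
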